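# A short proof of the fundamental theorem of asset pricing with sandwich bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bion-Nadal and Di Nunno proved that a time-consistent system of linear prices on subspaces of $L_\infty$, sandwiched between superlinear and sublinear bounds, is represented by an equivalent probability measure that respects the same bounds. Their proof extends the price operators one at a time, pastes the extensions along finite partitions, and passes to continuous time by weak\* compactness and right-continuity. We obtain the measure directly, from an elementary no-arbitrage inequality and one application of the scalar Hahn–Banach theorem. The proof needs no continuity in time and no countable generation of the $\sigma$-algebras.

## 1. The theorem

Let $\mathbb T\subseteq[0,T]$ be any set of dates containing $0$ and $T$. Let $(\mathcal F_t)_{t\in\mathbb T}$ be a filtration on a probability space $(\Omega,\mathcal F,P)$, with $\mathcal F_T=\mathcal F$. Write $B_t=L_\infty(\Omega,\mathcal F_t,P)$, and write $B_t^+$ for its nonnegative cone. Inequalities between random variables hold $P$-almost surely, and $E$ is expectation under $P$. *Sublinear* means subadditive and positively homogeneous. *Superlinear* means superadditive and positively homogeneous.

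For each date $t$ we are given a linear subspace $L_t\subseteq B_t$ containing $1$. For all dates $s\le t$ we are given

- a linear price operator $x_{st}:L_t\to L_s$ with $x_{st}1=1$,
- a sublinear majorant $M_{st}:B_t^+\to B_s^+$,
- a superlinear minorant $m_{st}:B_t^+\to B_s^+$.

**Theorem 1.** *Assume the following for all dates $r\le s\le t$.*

**(C)** *Consistency:* $x_{rs}\circ x_{st}=x_{rt}$, $\ M_{rs}\circ M_{st}\le M_{rt}$, *and* $\ m_{rs}\circ m_{st}\ge m_{rt}$.

**(L)** *Locality:* $M_{st}(1_AY)=1_AM_{st}Y$ *for $A\in\mathcal F_s$ and $Y\in B_t^+$.*

**(R)** *Regularity:* $M_{0T}1_{D_n}\to0$ *in probability whenever events $D_n$ decrease to $\emptyset$.*

**(N)** *Nondegeneracy:* $E[m_{0T}1_D]>0$ *whenever $P(D)>0$.*

**(S)** *Sandwich condition: for $X\in L_t$ and $Y,Z\in B_t^+$,*
$$Z+X\le Y\quad\Longrightarrow\quad m_{st}Z+x_{st}X\le M_{st}Y .$$

*Then there is a probability measure $Q\sim P$, equal to $P$ on $\mathcal F_0$, such that for all dates $s\le t$,*
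$$
\begin{aligned}
&x_{st}X=E_Q[X\mid\mathcal F_s] &&(X\in L_t),\\
&m_{st}Y\le E_Q[Y\mid\mathcal F_s]\le M_{st}Y &&(Y\in B_t^+).
\end{aligned}\tag{1}
$$

Condition (S) is also necessary for (1), by monotonicity of conditional expectation. With $\mathbb T=[0,T]$, Theorem 1 contains the main theorem of Bion-Nadal and Di Nunno [2, Theorem 4.1]. Section 4 checks this hypothesis by hypothesis.

## 2. Previous work and what is new

Albeverio, Di Nunno and Rozanov [1] proved a one-period sandwich extension theorem in $L_p$, $p<\infty$, using König's sandwich theorem. Di Nunno and Eide [6] treated continuous time in $L_p$, for bounds given by densities. Bion-Nadal and Di Nunno [2] proved the $L_\infty$ theorem with general sublinear and superlinear bounds. Their proof has five stages.

1. Extend each operator $x_{st}$ to $B_t$ within its bounds, by an operator-valued Hahn–Banach step and a monotone class argument.
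2. Represent each extended operator by a conditional density.
3. Multiply these densities along a finite partition of $[0,T]$.
4. Prove, using filters, that the set of solutions for each partition is weak\* compact, and intersect these sets along refining partitions.
5. Pass from a dense set of dates to all dates, using continuity assumptions on the filtration, the prices and the bounds.

The same authors later treated convex prices [3]. That work invokes the linear extension theorem of [2], and it also passes through discrete time to reach continuous time. I know of no earlier proof of the linear theorem simpler than the one in [2]. Stage 1 can be shortened by the classical Hahn–Banach–Kantorovich theorem (see the appendix), but one must then still represent the extensions, paste them, and take a limit.

**What is new.** The proof below dispenses with all five stages. It extends no operator and constructs no approximating measures. We show that finitely many trades at the quoted prices cannot produce a sure profit, and then apply the scalar Hahn–Banach theorem once, to all dates together. Continuous time causes no extra work, because finitely many trades involve only finitely many dates. As a result, all the time-continuity hypotheses of [2] can be dropped, as can its countable generation hypothesis.

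Apart from basic measure theory, we use only the following form of the Hahn–Banach theorem: *a real-valued sublinear functional on a real vector space dominates some linear functional.*

**Credit for ideas.** Obtaining a pricing functional by separating a cone of gains is the classical method of arbitrage theory; see Harrison and Kreps [7] and, for good-deal bounds, Jaschke and Küchler [8]. The functional $p$ below is a superhedging price. It is analogous to natural extension in the theory of imprecise probability [4, 9]. Inequality (3) is a form of the familiar decomposition of acceptance cones of time-consistent risk measures; compare Delbaen [5]. The contribution here is to show that (S), (L) and (C) directly give the no-arbitrage inequality that this method needs.

## 3. Proof of Theorem 1

For $s\le t$, $X\in L_t$ and $Y,Z\in B_t^+$, put
$$g_{st}(X,Y,Z)=(X+Y-Z)-(x_{st}X+M_{st}Y-m_{st}Z).$$
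This is the profit from buying $X$ at its price, buying $Y$ at the upper bound, and selling $Z$ at the lower bound.

An *$(s,t)$-gain* is a random variable $1_A\,g_{st}(X,Y,Z)$ with $A\in\mathcal F_s$. It belongs to $B_t$. Let $\mathcal G$ be the set of all finite sums of gains, with arbitrary pairs of dates. By positive homogeneity, $\mathcal G$ is a convex cone containing $0$.

### Step 1. There is no sure profit in one period

*If $U\in B_s$, $G$ is a finite sum of $(s,t)$-gains, and $U\le G$, then $U\le0$.*

Suppose not. Then $U\ge\varepsilon$ on some $A\in\mathcal F_s$, with $\varepsilon>0$ and $P(A)>0$. Shrinking $A$, we may assume that each of the finitely many indicators in $G$ is constant on $A$. Let $(X,Y,Z)$ be the sum of the triples whose indicator equals $1$ on $A$, and put
$$V=X+Y-Z,\qquad c=x_{st}X+M_{st}Y-m_{st}Z .$$
Since $M_{st}$ is subadditive and $m_{st}$ is superadditive,
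$$\varepsilon\le G\le V-c\quad\text{on }A. \tag{2}$$

Let the real number $a$ be the essential infimum of $V$ on $A$, and let $k=\|a-V\|_\infty$. Then $a\le V+k1_{A^c}$ on $\Omega$, that is,
$$Z+(a-X)\le Y+k1_{A^c}.$$
As $a-X\in L_t$, conditions (S) and (L) give
$$m_{st}Z+a-x_{st}X\le M_{st}(Y+k1_{A^c})\le M_{st}Y+k1_{A^c}M_{st}1 .$$
On $A$ this says that $a\le c$. By (2), $V\ge a+\varepsilon$ on $A$, which contradicts the definition of $a$.

### Step 2. There is no sure profit over many periods

*If $U\in B_0$, $G\in\mathcal G$, and $U\le G$, then $U\le0$.*

For $r\le s\le t$, condition (C) gives
$$g_{rt}(X,Y,Z)\le g_{rs}(x_{st}X,\,M_{st}Y,\,m_{st}Z)+g_{st}(X,Y,Z), \tag{3}$$
because the right side equals $(X+Y-Z)-(x_{rs}x_{st}X+M_{rs}M_{st}Y-m_{rs}m_{st}Z)$. Multiplying by $1_A$, where $A\in\mathcal F_r\subseteq\mathcal F_s$, shows that every $(r,t)$-gain is at most an $(r,s)$-gain plus an $(s,t)$-gain.

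Put $t_0=0$, and list the starting and ending dates of the summands of $G$, with repetitions, as $t_1\le\dots\le t_n$. Each summand is a $(t_i,t_j)$-gain for some $i<j$. Splitting it at the intermediate dates, we get
$$U\le G_1+\dots+G_n,$$
where $G_i$ is a finite sum of $(t_{i-1},t_i)$-gains.

The variable $U-G_1-\dots-G_{n-1}$ lies in $B_{t_{n-1}}$ and is at most $G_n$. By Step 1 it is at most $0$, so $U\le G_1+\dots+G_{n-1}$. Repeating this argument removes all the summands and leaves $U\le0$.

### Step 3. Apply Hahn–Banach

For $W\in B_T$, define
$$p(W)=\inf\{E[U]:\ U\in B_0\text{ and }W\le U+G\text{ for some }G\in\mathcal G\}.$$
Taking $U=\|W\|_\infty$ and $G=0$ gives $p(W)\le\|W\|_\infty$. Conversely, if $W\le U+G$, then $-\|W\|_\infty-U\le G$, so $U\ge-\|W\|_\infty$ by Step 2. Hence $|p(W)|\le\|W\|_\infty$. Since $\mathcal G$ is a convex cone, $p$ is sublinear.

By Hahn–Banach there is a linear functional $\ell\le p$ on $B_T$. Thus
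$$\ell(W)\le E[U]\qquad\text{whenever }W\le U+G,\ \ U\in B_0,\ \ G\in\mathcal G. \tag{4}$$
Three special cases of (4) will be used:

- Taking $U=G=0$ shows that $\ell$ is positive.
- Taking $W=U$ and $G=0$, and then replacing $U$ by $-U$, shows that $\ell=E$ on $B_0$.
- Taking $W=G$ and $U=0$ shows that $\ell\le0$ on $\mathcal G$.

### Step 4. The functional is the required measure

Put $Q(D)=\ell(1_D)$ for $D\in\mathcal F$. This is a finitely additive probability. It vanishes on $P$-null sets and equals $P$ on $\mathcal F_0$.

Let $D_n\downarrow\emptyset$ and put $U_n=M_{0T}1_{D_n}$. Then
$$1_{D_n}\le \min(U_n,1)+1_{\{U_n\le1\}}\,(1_{D_n}-U_n),$$
and the last term is a $(0,T)$-gain. By (4) and (R),
$$Q(D_n)\le E[\min(U_n,1)]\longrightarrow0 .$$
So $Q$ is countably additive. The functionals $\ell$ and $E_Q$ are norm continuous and agree on simple functions, so $\ell=E_Q$ on $B_T$.

Since $m_{0T}1_D-1_D$ is a gain, we have $Q(D)\ge \ell(m_{0T}1_D)=E[m_{0T}1_D]$. By (N), $Q\sim P$.

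Finally, $E_Q[1_A\,g_{st}(X,Y,Z)]\le0$ for every $A\in\mathcal F_s$. This means that
$$E_Q[X+Y-Z\mid\mathcal F_s]\le x_{st}X+M_{st}Y-m_{st}Z .$$
The triples $(\pm X,0,0)$, $(0,Y,0)$ and $(0,0,Y)$ give (1). $\qquad\blacksquare$

## 4. The original statement follows

Take $\mathbb T=[0,T]$ and assume the hypotheses of [2, Theorem 4.1].

- **The prices.** The numéraire $1$ belongs to every $L_t$. The price operators of [2, Definition 2.1] are additive and positively homogeneous, hence linear, and satisfy $x_{st}1=1$. That $x_{st}$ maps $L_t$ into $L_s$ is the standing assumption in the first sentence of [2, Section 4].
- **(C)** consists of the assumed time-consistency of $x$ and the two inequalities in the definition of weak time-consistency of $M$ and $m$.
- **(L)** is a special case of the assumed $\mathcal F_s$-homogeneity of $M_{st}$.
- **(R)** holds under either alternative allowed in [2]. In the first, $M_{0T}$ is *regular*: $Y_n\downarrow0$ implies $M_{0T}Y_n\to0$ almost surely. This gives (R) at once. In the second, $M_{0T}$ is weak\* continuous. If $D_n\downarrow\emptyset$, then $1_{D_n}\to0$ weak\*, so $E[M_{0T}1_{D_n}]\to0$. The variables $M_{0T}1_{D_n}$ are nonnegative, so they tend to $0$ in probability.
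- **(N)** follows by taking $X=1_D$ in the assumption that $m_{0T}X>0$ for every $X>0$. In [2], $X>0$ means that $X\ge0$ and $P(X>0)>0$.
- **(S)** is exactly the sandwich condition assumed in [2].

Let $Q$ be given by Theorem 1, and put $f=dQ/dP$. Then $f\in L_1$ and $f>0$ almost surely. Since $Q=P$ on $\mathcal F_0$, we have $E[f\mid\mathcal F_0]=1$. Bayes' formula turns the first line of (1) into
$$x_{st}X=E_Q[X\mid\mathcal F_s]=E\Big[X\,\frac{f}{E[f\mid\mathcal F_s]}\;\Big|\;\mathcal F_s\Big],\qquad X\in L_t .$$
Together with the bounds in (1), this is the full conclusion of [2, Theorem 4.1].

The following assumptions of [2] were not used:

- right-continuity of the filtration and of the prices;
- the limit conditions on $M_{st}$ and $m_{st}$ in $s$ and in $t$;
- countable generation of the $\sigma$-algebras;
- regularity of any majorant other than $M_{0T}$;
- the inclusions $L_t\subseteq L_T$, strict monotonicity of $x_{st}$, and homogeneity of $x_{st}$ and $m_{st}$ with respect to nonconstant multipliers.

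## Appendix. The static extension theorems

Nothing above depends on this appendix. The one-period extension theorems of [2] are also of independent interest, so we record that they too have a short proof. The argument is Kantorovich's classical vector-valued version of Hahn–Banach, and no novelty is claimed for it. It uses Zorn's lemma, which [2] avoids at this stage by assuming that $\mathcal B$ is countably generated.

**Proposition 2.** *Let $\mathcal A\subseteq\mathcal B$ be sub-$\sigma$-algebras of $\mathcal F$, let $L\subseteq L_\infty(\mathcal B)$ be a linear subspace, and let $x:L\to L_\infty(\mathcal A)$ be linear. Let $M,m:L_\infty^+(\mathcal B)\to L_\infty^+(\mathcal A)$ be sublinear and superlinear respectively. Suppose that $mZ+xX\le MY$ whenever $X\in L$, $Y,Z\in L_\infty^+(\mathcal B)$ and $Z+X\le Y$.*

*Then $x$ has a monotone linear extension $u:L_\infty(\mathcal B)\to L_\infty(\mathcal A)$ with $m\le u\le M$ on $L_\infty^+(\mathcal B)$. If $M$ is regular, then $u$ is continuous from above. If $M(1_AY)=1_AMY$ for all $A\in\mathcal A$ and $Y\ge0$, then $u(\xi W)=\xi\,u(W)$ for all $\xi\in L_\infty(\mathcal A)$ and $W\in L_\infty(\mathcal B)$.*

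This contains the sandwich preserving theorem [2, Theorem 3.8] and, with $m=0$, the majorant preserving theorem [2, Theorem 3.7].

*Proof.* For $W\in L_\infty(\mathcal B)$, put
$$q(W)=\operatorname{ess\,inf}\{xX+MY-mZ:\ X\in L,\ Y,Z\in L_\infty^+(\mathcal B),\ W\le X+Y-Z\}.$$
This family contains $M(W^+)$. It is bounded below by $-M(W^-)$, by the hypothesis applied to $Z-X\le Y+W^-$. So $q$ takes values in $L_\infty(\mathcal A)$. Adding and scaling triples shows that $q$ is sublinear.

By Zorn's lemma there is a linear map $u\le q$ from a subspace $H$ into $L_\infty(\mathcal A)$ that has no proper linear extension dominated by $q$. Suppose that some $W$ lies outside $H$. For $V,V'\in H$, the inequality $u(V+V')\le q(V-W)+q(V'+W)$ gives
$$u(V)-q(V-W)\le q(V'+W)-u(V').$$
Let $w\in L_\infty(\mathcal A)$ be the essential supremum of the left side over $V\in H$. Then $u(V)\pm w\le q(V\pm W)$ for all $V\in H$. By homogeneity, $V+\lambda W\mapsto u(V)+\lambda w$ is a proper extension dominated by $q$, a contradiction. So $H=L_\infty(\mathcal B)$.

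From $u\le q$ we get $u(\pm X)\le\pm xX$ for $X\in L$. For $Y\ge0$ we get $u(Y)\le MY$ and $u(-Y)\le-mY$. Thus $u$ extends $x$, satisfies the bounds, and is monotone.

If $M$ is regular and $W_n\downarrow W$, then $0\le u(W_n)-u(W)\le M(W_n-W)\to0$.

Under the last hypothesis, let $A\in\mathcal A$ and $Y\ge0$. The bounds $0\le u\le M$ show that $u(1_AY)$ vanishes off $A$ and that $u(1_{A^c}Y)$ vanishes on $A$. Hence $u(1_AY)=1_Au(Y)$. By linearity, $u(\xi W)=\xi u(W)$ for simple $\mathcal A$-measurable $\xi$ and all $W$. Since $u$ is monotone, it is norm continuous, and the identity extends to all $\xi\in L_\infty(\mathcal A)$. $\qquad\blacksquare$
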